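\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\title{\bf On the exact phase equilibrium of charged and rotating black holes in flat spacetime via Rényi statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rényi statistics gives asymptotically flat black holes a Van der Waals-like phase structure. The known closed-form description of their phase equilibrium covers the static charged black hole and is of first order in the nonextensivity parameter $\lambda$. In this work, we solve the problem to all orders in $\lambda$, for the whole Kerr--Newman family and for the rotating Kerr--Sen black hole. First, we find the critical line and prove that each subcritical isobar carries exactly one first-order transition. Then, we solve Maxwell's equal-area law and obtain the entire coexistence surface in elementary functions. Moreover, we prove that the latent heat decreases strictly along every coexistence curve and that the entropy jump obeys the sharp bound $\lambda\Delta S_R<y_*\approx1.594$, where $y_*=2(1-e^{-y_*})$, whatever the charge and the angular momentum. The amplitude of the order parameter is computed along the whole critical line. Lastly, we show that the expansion in $\lambda$ has no small parameter at the Kerr--Newman transition, and that the exact coexistence curve of the charged black hole is not a rescaling of the anti-de Sitter one.
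\end{abstract}

\newpage
\tableofcontents

\section{Introduction}\label{sect1}

\paragraph{}Since the laws of black hole mechanics were formulated \cite{BCH}, phase transitions have been one of the main probes of the thermal nature of gravity. The best understood examples live in anti-de Sitter (AdS) spacetime, where one meets the Hawking--Page transition \cite{HP} and a small/large black hole transition of Van der Waals (VdW) type \cite{CEJM,KM}. Asymptotically flat black holes show neither in Gibbs--Boltzmann (GB) statistics. However, the Bekenstein--Hawking entropy $S_{BH}$ is not extensive, and this has led several authors to try other statistics.

One such proposal treats $S_{BH}$ as a Tsallis entropy \cite{Tsallis}, with the composition rule $S_{12}=S_1+S_2+\lambda S_1S_2$. Its formal logarithm \cite{BV} is the Rényi entropy, which is additive and defines a temperature compatible with the zeroth law \cite{BC,CI1},
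\begin{equation}\label{SR}
S_R=\frac1\lambda\ln(1+\lambda S_{BH}),\qquad T_R=\frac{\partial M}{\partial S_R}=T_H(1+\lambda S_{BH}),
\end{equation}
where $T_H$ is the Hawking temperature. For $\lambda>0$, the Schwarzschild black hole then has a Hawking--Page transition \cite{CI1}. A small/large transition appears for the Kerr \cite{CI2}, Reissner--Nordström (RN) \cite{PHL} and Kerr--Newman (KN) \cite{GLS} black holes, and the thermodynamic topology of the Kerr--Sen (KS) black hole has been studied as well \cite{KStop}. These findings suggested a correspondence between $\lambda$ and the cosmological constant $\Lambda$.

\paragraph{}The transition itself is located by Maxwell's construction. For the RN black hole at fixed $\lambda$, the critical point was found in \cite{PHL}. The equal-area law was set up in the charge--potential plane in \cite{HNP}, in two forms adapted to the regions near and far from criticality, and the critical exponents were found there to be those of the VdW fluid. Barzi, El Moumni and Masmar \cite{BEM} obtained closed expressions for the RN coexistence curve, latent heat and order parameter. They worked to first order in $\lambda$, with the pressure $P_R=3\lambda(1-\Phi^2)/32$, where $\Phi$ is the electric potential. To our knowledge, no closed-form solution at fixed $\lambda$ has been given, even without rotation.

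Much more is known in AdS, where the equal-area law has been solved for charged black holes \cite{SS,Li,CF}. Recently, Lee, Lee and Thakur \cite{LLT} treated the whole KN--AdS family. They observed that the third entropy derivative of $M^2$ vanishes at criticality, and they solved the coexistence problem by factorizing $SM^2-S(G+TS)^2$, which is a quartic polynomial in the entropy $S$. We shall also work with the squared mass. In Rényi statistics, however, $M^2$ is a transcendental function of $S_R$, and there is no polynomial to factorize.

\paragraph{}Our aim is to solve this transcendental problem without any expansion in $\lambda$, in the charge $Q$ or in the angular momentum $J$. The key point is that the equal-area law makes the trapezoidal rule exact for $\partial M^2/\partial S_R$, and that this condition is linear in one combination of $Q$ and $J$. For the one-parameter families, we use the entropy jump as the parameter, as Lekner did for the VdW fluid \cite{Lekner}. The main results are the coexistence surface, Eqs.\eqref{solk}--\eqref{solq}, its RN form, Eqs.\eqref{gamma}--\eqref{RNsol}, and the monotonicity properties and sharp bounds, Eqs.\eqref{mono} and \eqref{bounds}.

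\paragraph{}The paper is organized as follows. Sec.\ref{sect2} reviews the Rényi thermodynamics of these black holes and derives their critical line. In Sec.\ref{sect3} we formulate the equal-area law in the $P-V$ and $T_R-S_R$ diagrams, prove that it has a unique solution, and compute this solution. Sec.\ref{sect4} deals with the coexistence curves, the latent heat and the order parameter. In Sec.\ref{sect5} we compare with the first-order construction and with AdS black holes. We conclude in Sec.\ref{sect6}.

\section{Charged and rotating black hole thermodynamics in Rényi statistics}\label{sect2}

In Planck units, the entropies of the KN and KS \cite{Sen} black holes can both be written as $S_{BH}=\pi\big[2M^2-Q^2+\sqrt{(2M^2-Q^2)^2-R^2}\big]$. This gives the mass formula
\begin{equation}\label{mass}
M^2=\frac{S_{BH}}{4\pi}+\frac{\pi R^2}{4S_{BH}}+\frac{Q^2}{2},\qquad
R=\begin{cases}\sqrt{Q^4+4J^2}&\text{(KN)},\\ 2|J|&\text{(KS)},\end{cases}
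\end{equation}
with $S_{BH}\ge\pi R$, equality holding at extremality. We assume $R>0$ and $\lambda>0$, and we work in the canonical ensemble, where $Q$ and $J$ are fixed. It is convenient to introduce
\begin{equation}\label{vars}
\begin{gathered}
x=\lambda S_{BH},\qquad \sigma=\lambda S_R=\ln(1+x),\qquad q=\pi\lambda Q^2,\qquad k=\pi\lambda R,\\
m=2\sqrt{\pi\lambda}\,M,\qquad \tau=2\sqrt{\pi/\lambda}\;T_R .
\end{gathered}
\end{equation}
The KN family corresponds to $0\le q\le k$, with Kerr at $q=0$ and RN at $q=k$. The KS family covers all $q\ge0$, $k>0$. A prime denotes $\partial/\partial\sigma=(1+x)\,\partial/\partial x$. Then
\begin{equation}\label{A}
A\equiv m^2=x+\frac{k^2}{x}+2q,\qquad \tau=m'=\frac{A'}{2m},\qquad x\ge k,
\end{equation}
and the derivatives of $A$, which do not involve $q$, are
\begin{equation}\label{Ader}
\frac{A'}{1+x}=1-\frac{k^2}{x^2},\qquad
\frac{A''}{1+x}=1+\frac{k^2(x+2)}{x^3},\qquad
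\frac{A'''}{1+x}=1-\frac{k^2D}{x^4},
\end{equation}
where $D=x^2+6x+6$.

\paragraph{}Next, we recall the exact extended first law of \cite{NPTW}. Differentiating Eq.\eqref{SR} and using the usual first law, one finds
\begin{gather}
dM=T_RdS_R+VdP+\Phi\,dQ+\Omega\,dJ,\label{first}\\
P=\frac{3\lambda}{32},\qquad V=\frac{32\,T_H}{3\lambda^2}\big[(1+x)\ln(1+x)-x\big].\label{PV}
\end{gather}
The volume is positive away from extremality. The isobars do not depend on this particular choice of pressure. Indeed, suppose that another smooth pair $(\tilde P,\tilde V)$ satisfies $dM=T_RdS_R+\tilde Vd\tilde P$ at fixed $Q$ and $J$. Then $\tilde Vd\tilde P=VdP$ with $V>0$, so $d\tilde P$ vanishes along a curve exactly when $d\lambda$ does. Hence \textit{any pressure compatible with the exact first law has the lines of constant $\lambda$ as its isobars.}

\paragraph{}The slope of an isobar follows from Eqs.\eqref{A} and \eqref{Ader},
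\begin{gather}
\tau'=\frac{2AA''-A'^2}{4m^3}=\frac{(1+x)f(x)}{4m^3},\label{slope}\\
f(x)=x-1+4q+\frac{6k^2}{x}+\frac{(6+4q)k^2}{x^2}+\frac{(8q+k^2)k^2}{x^3}+\frac{3k^4}{x^4}.\label{f}
\end{gather}
On $x>0$, the function $f$ has a positive second derivative and diverges at both ends. It is positive for $x\le k$, where $6k^2/x^2>1$. At fixed $Q$, $J$ and $x$, it increases strictly with $\lambda$, and it tends to $x-1$ as $\lambda\to0$. Its minimum is therefore a continuous and strictly increasing function of $\lambda$, negative for small $\lambda$ and larger than $2\sqrt6\,k-1$. It vanishes at a unique value $\lambda_c(Q,J)$, and there are three cases.
\begin{itemize}
\item For $\lambda>\lambda_c$, we have $\tau'>0$ everywhere.
\item For $\lambda=\lambda_c$, we have $\tau'>0$ except at one point $x_c>k$, where $\tau'=\tau''=0$ and $\tau'''>0$.
\item For $\lambda<\lambda_c$, $f$ has exactly two zeros, both simple, with $k<x_-<x_c<x_+$. The temperature rises from zero to a maximum at $x_-$, falls to a positive minimum at $x_+$, and then rises to infinity. Eq.\eqref{f} shows that $q<1/4$ in this case, and that $x_-\to0$ as $\lambda\to0$.
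\end{itemize}

To locate the critical point, we use $A''=2\tau^2+2m\tau'$ and $A'''=6\tau\tau'+2m\tau''$, as is done for AdS in \cite{LLT}. The conditions $\tau'=\tau''=0$ become $A'''=0$ and $2AA''=A'^2$. The first one gives $k^2=x^4/D$, so that
\begin{equation}\label{critA}
A'=\frac{6(1+x)^2}{D},\qquad A''=\frac{2(1+x)^2(x+3)}{D},
\end{equation}
and the second one fixes $A$, hence $q$. With $D_c=D(x_c)$, the critical line is
\begin{equation}\label{crit}
k_c=\frac{x_c^2}{\sqrt{D_c}},\qquad
q_c=\frac{9-15x_c^2-12x_c^3-2x_c^4}{2(x_c+3)D_c},\qquad
\tau_c^2=\frac{(1+x_c)^2(x_c+3)}{D_c}.
\end{equation}
The condition $q_c\ge0$ means $0<x_c\le x_K$, where $x_K\approx0.6223$ is the positive root of $2x^4+12x^3+15x^2=9$. On this interval $k_c$ and $\tau_c$ increase while $q_c$ decreases, so the ratio $q_c/k_c=Q^2/R$ determines $x_c$. The end point $x_K$ is the Kerr black hole, with $\lambda_c|J|\approx0.01937$. At $x_c=2\sqrt3-3$ we find $q_c=k_c=7-4\sqrt3$ and $\tau_c=\frac43\sqrt{2\sqrt3-3}$, which is the RN critical point of \cite{PHL,HNP}. The KN family fills the interval $2\sqrt3-3\le x_c\le x_K$.

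With the shape of all isobars at hand, we can turn to Maxwell's construction.

\section{The equal-area law of asymptotically flat charged and rotating black holes in Rényi formalism}\label{sect3}

We label the small (liquid-like) and large (gas-like) black holes by $l$ and $g$. They coexist when they have the same temperature $T_0$, the same pressure $P_0$ and the same Gibbs energy $G=M-T_RS_R$. At fixed $Q$ and $J$, Eq.\eqref{first} gives $dG=-S_RdT_R+VdP$.

\subsection{The equal-area law in the $P-V$ diagram}

The isotherm $T_R=T_0$ is the smooth curve $\lambda=(T_0/T_H-1)/S_{BH}$, parametrized by $S_{BH}$. It may pass through $\lambda\le0$ between the two phases. This causes no difficulty, because $1+x=T_0/T_H$ stays positive and Eqs.\eqref{SR} and \eqref{PV} are analytic at $\lambda=0$. Integrating $dG=VdP$ by parts along the isotherm, we get
\begin{equation}\label{areaPV}
G_g-G_l=P_0(V_g-V_l)-\int_l^gP\,dV .
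\end{equation}
Along the isobar $P=P_0$ we get instead
\begin{equation}\label{areaTS}
G_g-G_l=\int_l^gT_R\,dS_R-T_0\,\Delta S_R,\qquad \Delta S_R=S_{R,g}-S_{R,l}.
\end{equation}
The equal-area laws in the two diagrams are thus equivalent, and it is enough to solve the second one.

\subsection{The equal-area law in the $T_R-S_R$ diagram}

In the variables \eqref{vars}, we look for $k<x_l<x_g$ and $\tau_0$ such that
\begin{equation}\label{maxwell}
\tau(\sigma_l)=\tau(\sigma_g)=\tau_0,\qquad m_g-m_l=\tau_0\,y,\qquad y\equiv\sigma_g-\sigma_l=\lambda\Delta S_R .
\end{equation}
For any solution, $\tau-\tau_0$ has zero mean on $[\sigma_l,\sigma_g]$, so it has a third zero between the end points. Hence $\lambda<\lambda_c$, and $\sigma_l$, $\sigma_g$ lie on the two rising branches of the isobar.

Conversely, let $\lambda<\lambda_c$. For a bath temperature $\bar\tau$ between $\tau(\sigma_+)$ and $\tau(\sigma_-)$, let $\sigma_l(\bar\tau)$ and $\sigma_g(\bar\tau)$ be the solutions of $\tau=\bar\tau$ on the rising branches. They are the two local minima of the off-shell free energy $m-\bar\tau\sigma$, and the difference of their free energies obeys
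\begin{equation}
I(\bar\tau)=\int_{\sigma_l}^{\sigma_g}(\tau-\bar\tau)\,d\sigma,\qquad \frac{dI}{d\bar\tau}=-(\sigma_g-\sigma_l)<0 .
\end{equation}
The integrand is positive when $\bar\tau=\tau(\sigma_+)$ and negative when $\bar\tau=\tau(\sigma_-)$, so $I$ has a single zero $\tau_0$. Outside this range of $\bar\tau$ there is only one local minimum.

We conclude that \textit{Eqs.\eqref{maxwell} have exactly one solution for $\lambda<\lambda_c$ and none for $\lambda\ge\lambda_c$. The small black hole is the global minimum of the free energy below $T_0$, and the large one above $T_0$.} In particular, there is no triple point and no second transition on any isobar. The Jacobian of Eqs.\eqref{maxwell} with respect to $(\sigma_l,\sigma_g,\tau_0)$ is $\pm y\,\tau'(\sigma_l)\tau'(\sigma_g)\ne0$, so the solution depends analytically on $q$ and $k$.

\paragraph{}We now compute this solution. By Eq.\eqref{A}, the equal temperatures mean $A'_i=2\tau_0m_i$ for $i=l,g$. Together with $m_g-m_l=\tau_0y$, this implies
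\begin{align}
A_g-A_l&=\frac y2\,(A'_l+A'_g),\label{E1}\\
A'_g-A'_l&=2\tau_0^2\,y,\label{E2}\\
A_l+A_g&=\frac{(A'_l+A'_g)^2+(A'_g-A'_l)^2}{8\tau_0^2}.\label{E3}
\end{align}
Nothing is lost in this step. Suppose that Eqs.\eqref{E1}--\eqref{E3} hold with $\tau_0>0$ and $x_l>k$, and put $\mu_i=A_i'/2\tau_0>0$. Eq.\eqref{E2} gives $\mu_g-\mu_l=\tau_0y$. Eq.\eqref{E1} then gives $A_g-A_l=\mu_g^2-\mu_l^2$, and Eq.\eqref{E3} gives $A_g+A_l=\mu_g^2+\mu_l^2$. Hence $\mu_i=m_i$, and Eqs.\eqref{maxwell} follow.

The new system is triangular once $x_l$ and $x_g$ are regarded as given. Eq.\eqref{E1}, which is the trapezoidal rule for $A'$, contains only $k^2$. Eq.\eqref{E2} then yields $\tau_0^2$, and Eq.\eqref{E3} yields $q$. Each equation is linear in its unknown. Let us define
\begin{equation}\label{defs}
\begin{gathered}
\Delta=x_g-x_l,\qquad \Sigma=x_g+x_l,\qquad p=x_lx_g,\qquad y=\ln\frac{1+x_g}{1+x_l},\\
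\ell=\coth\frac y2-\frac2y>0,\qquad \nu=\frac\Delta\ell,\qquad B=2p+\Sigma+\nu ,
\end{gathered}
\end{equation}
and note that $2+\Sigma=\Delta\coth(y/2)$. From Eqs.\eqref{A} and \eqref{Ader},
\begin{align}
A_g-A_l&=\Delta\Big(1-\frac{k^2}{p}\Big),&
A'_l+A'_g&=(2+\Sigma)\Big(1-\frac{k^2}p\Big)-\frac{k^2\Delta^2}{p^2},\nonumber\\
A_g+A_l&=\Sigma\Big(1+\frac{k^2}{p}\Big)+4q,&
A'_g-A'_l&=\Delta\Big(1+\frac{k^2(\Sigma+p)}{p^2}\Big).
\end{align}
Eq.\eqref{E1} reduces to $1-k^2/p=k^2\nu/p^2$, which determines $k^2$. It follows that $A'_l+A'_g=2\Delta\nu/[y(p+\nu)]$ and $A'_g-A'_l=\Delta B/(p+\nu)$. Inserting these in Eqs.\eqref{E2} and \eqref{E3}, we arrive at
\begin{align}
k^2&=\frac{p^2}{p+\nu},\label{solk}\\
\tau_0^2&=\frac{\Delta B}{2y\,(p+\nu)},\label{solt}\\
q&=\frac{1}{4(p+\nu)}\left[\frac{\Delta\,\nu^2}{yB}+\frac{y\Delta B}{4}-\Sigma\,(2p+\nu)\right].\label{solq}
\end{align}
The remaining condition $x_l>k$ reads $p+\nu>x_g^2$, that is, $\ell x_g<1$.

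This is the complete solution of the equal-area law. \textit{Eqs.\eqref{solk}--\eqref{solq} map the pairs $0<x_l<x_g$ with $\ell x_g<1$ and $q\ge0$ one-to-one onto the points of the coexistence surface.} Each such pair describes a KS transition, with $\lambda|J|=k/2\pi$. Those with $q\le k$ also describe a KN transition, with $\lambda|J|=\sqrt{k^2-q^2}/2\pi$. In both cases $\lambda Q^2=q/\pi$ and $T_0=\frac12\tau_0\sqrt{\lambda/\pi}$.

\subsection{The Reissner--Nordström and Kerr black holes}

For $q=k$, the curve can be written in terms of $y$ alone. Put $u=\sqrt x$ and $w=x/(1+x)$, so that $m=u+q/u$. The equal temperatures read
\begin{equation}\label{RNT}
u_i-\frac{q}{u_i}=2\tau_0w_i,\qquad i=l,g.
\end{equation}
Their sum and the area condition are
\begin{equation}\label{RNsum}
(u_g+u_l)\Big(1-\frac q{u_lu_g}\Big)=2\tau_0(w_l+w_g),\qquad
(u_g-u_l)\Big(1-\frac q{u_lu_g}\Big)=\tau_0y .
\end{equation}
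Let $\gamma=u_l/u_g=r_l/r_g$ be the ratio of the horizon radii. The definitions of $y$ and $\gamma$ give
\begin{equation}\label{w}
w_g=\frac{1-e^{-y}}{1-\gamma^2},\qquad w_l=\frac{\gamma^2(e^y-1)}{1-\gamma^2}.
\end{equation}
Dividing the two equations \eqref{RNsum} eliminates both $q$ and $\tau_0$, and leaves a quadratic equation for $\gamma$,
\begin{equation}
2\gamma^2(e^y-1)+2(1-e^{-y})-y(1+\gamma)^2=0 .
\end{equation}
Its leading coefficient is positive. At $\gamma=e^{-y/2}$, its left-hand side equals $(1+e^{-y/2})^2[4\tanh(y/4)-y]<0$. Since $w_g<1$ requires $\gamma<e^{-y/2}$, we must take the smaller root,
\begin{equation}\label{gamma}
\gamma(y)=\frac{2-2e^{-y}-y}{y+2\sqrt{y\sinh y-2\cosh y+2}} .
\end{equation}
Eq.\eqref{w} gives $x_g$, and the linear equations \eqref{RNT} give $q$ and $\tau_0$,
\begin{equation}\label{RNsol}
\begin{gathered}
x_g=\frac{e^y-1}{1-\gamma^2e^y},\qquad x_l=\gamma^2x_g,\\
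q=\frac{x_l\,(1-\gamma e^y)}{1-\gamma^3e^y},\qquad
\tau_0=\frac{(1-\gamma^2)^2\sqrt{x_g}}{2(1-e^{-y})(1-\gamma^3e^y)} .
\end{gathered}
\end{equation}
In physical units, the coexistence curve and the two radii are
\begin{equation}
P_0=\frac{3q}{32\pi Q^2},\qquad T_0=\frac{\tau_0\sqrt q}{2\pi|Q|},\qquad r_{l,g}=|Q|\sqrt{\frac{x_{l,g}}{q}} .
\end{equation}
The root \eqref{gamma} is positive exactly for $0<y<y_*$, where
\begin{equation}\label{ystar}
y_*=2(1-e^{-y_*}),\qquad y_*=2+W_0(-2e^{-2})\approx1.5936,
\end{equation}
and $W_0$ is the principal Lambert function. As an example, $y=1$ gives $x_l\approx0.05084$, $x_g\approx1.8565$, $q\approx0.02832$ and $\tau_0\approx1.0322$. Substitution shows that these values satisfy both Eqs.\eqref{maxwell} and Eqs.\eqref{solk}--\eqref{solq}.

\paragraph{}For the Kerr black hole, we set $q=0$ in Eq.\eqref{solq}. At fixed $y$, both
\begin{equation}
\Sigma=\Delta\coth\frac y2-2\qquad\text{and}\qquad b\equiv\frac B\Delta=\frac{\Delta}{2\sinh^2(y/2)}+\frac1\ell-\coth\frac y2
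\end{equation}
are linear in $\Delta$. The condition $q=0$ is then the quartic equation
\begin{equation}\label{kerr}
\Delta^2\,(4+y^2\ell^2b^2)=4y\,\ell^2\,b\,\Sigma\,(\Delta b-\Sigma).
\end{equation}
The Kerr coexistence curve is therefore expressible by radicals in $y$ and $e^y$. The physical root is the one with $0<x_l<x_g<1/\ell$, where $x_{l,g}=(\Sigma\mp\Delta)/2$.

We prove in the next section that, for any $Q$ and $J$, each value $0<y<y_*$ occurs exactly once. Thus Eqs.\eqref{gamma}--\eqref{RNsol} hold on this whole interval, and Eq.\eqref{kerr} has exactly one physical root there.

\section{Coexistence curves, latent heat and order parameter in Rényi formalism}\label{sect4}

\subsection{The Clapeyron equation and the latent heat}

We follow the coexistence curve at fixed $Q$ and $J$, using $\rho=\ln(\lambda/\lambda_c)<0$. Since $q$ and $k$ are proportional to $\lambda$, the variation of $m$ at fixed $\sigma$ is
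\begin{equation}\label{psi}
\psi\equiv\frac{\partial m}{\partial\rho}=\frac{q+k^2/x}{m}=\frac m2-(1-e^{-\sigma})\,\tau .
\end{equation}
Differentiating Eqs.\eqref{maxwell}, we obtain
\begin{equation}\label{flow}
\frac{d\tau_0}{d\rho}=\frac{\psi_g-\psi_l}{y},\qquad
\tau'(\sigma_i)\,\frac{d\sigma_i}{d\rho}=\frac{\psi_g-\psi_l}{y}-\psi'(\sigma_i).
\end{equation}
The signs of these derivatives are set by the shape of $\psi$. With $N=x^2+2qx+k^2$, we have $\psi=(qx+k^2)/\sqrt{xN}$, and
\begin{equation}
\psi'=-\frac{(1+x)(qx^3+3k^2x^2+3qk^2x+k^4)}{2(xN)^{3/2}},\qquad
\psi''=\frac{(1+x)\,Z}{4(xN)^{5/2}},
\end{equation}
where
\begin{align}
Z={}&qx^6+q(3-4q)x^5+k^2x^3(9x^2-2k^2)+5k^2(3+2q)x^4+6qk^2(5+2q)x^3\nonumber\\
&+k^2(6k^2+5qk^2+24q^2)x^2+k^4(k^2+15q)x+3k^6 .
\end{align}
Every term is nonnegative, because $x\ge k$ and $q<1/4$, and the last one is positive. Thus $\psi$ is strictly decreasing and strictly convex in $\sigma$. The slope of its chord is negative and lies strictly between $\psi'(\sigma_l)$ and $\psi'(\sigma_g)$. As $\tau'(\sigma_i)>0$, Eqs.\eqref{flow} give
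\begin{equation}\label{mono}
\frac{dx_l}{d\lambda}>0,\qquad \frac{dx_g}{d\lambda}<0,\qquad \frac{dy}{d\lambda}<0,\qquad \frac{d\tau_0}{d\lambda}<0
\end{equation}
for all $0<\lambda<\lambda_c$.

Using the last form of $\psi$ in Eq.\eqref{psi} and $T_0\propto\sqrt\lambda\,\tau_0$, the first of Eqs.\eqref{flow} becomes the exact Clapeyron equation
\begin{equation}\label{clap}
\frac{d\ln T_0}{d\ln P_0}=1-\frac{e^{-\sigma_l}-e^{-\sigma_g}}{y},
\end{equation}
which is the same as $dP_0/dT_0=\Delta S_R/(V_g-V_l)$. The right-hand side is positive, since the mean of $e^{-\sigma}$ is less than one. It is less than $1/2$ by Eq.\eqref{mono}.

The same argument gives the effect of the charges. At fixed $\lambda$, a change of $q$ or $k$ shifts $\tau_0$ by $(\delta m_g-\delta m_l)/y$. Both $\partial_qm=1/m$ and $\partial_km=k/(xm)$ decrease with $x$, so $T_0$ decreases strictly with $|Q|$ and with $|J|$. For the RN black hole, this behavior was observed in \cite{HNP}.

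\paragraph{}It remains to find the two ends of the curve. As $\lambda\to\lambda_c$, the monotone functions $\sigma_l$ and $\sigma_g$ converge to two points with the same temperature on the critical isobar. This isobar is strictly increasing, so the two limits coincide. Since $\sigma_l<\sigma_c<\sigma_g$, we get $y\to0$ and $\tau_0\to\tau_c$.

As $\lambda\to0$, we have $x_l<x_-\to0$ and $m_l^2\le2x_l+2q\to0$. Moreover,
\begin{equation}
y<\frac{m_g}{\tau_0}=\frac{2A_g}{A_g'}=\frac{2\,(x_g+k^2/x_g+2q)}{(1+x_g)(1-k^2/x_g^2)},
\end{equation}
and the right-hand side stays bounded because $x_g>x_c$. Hence $x_g$ increases to a finite limit $x_*>0$. In this limit, Eqs.\eqref{maxwell} become
\begin{equation}
\tau_*=\frac{1+x_*}{2\sqrt{x_*}}=\frac{\sqrt{x_*}}{\ln(1+x_*)} .
\end{equation}
This says that $\ln(1+x_*)$ is the positive root $y_*$ of Eq.\eqref{ystar}, so
\begin{equation}
x_*=\frac{y_*}{2-y_*}\approx3.922,\qquad \tau_*=\frac1{\sqrt{y_*(2-y_*)}}\approx1.243 .
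\end{equation}
These values do not depend on $Q$ or $J$. They describe the Hawking--Page point of the Schwarzschild black hole in Rényi statistics \cite{CI1,BE}.

The latent heat is the jump of the enthalpy,
\begin{equation}\label{L}
L=T_0\Delta S_R=M_g-M_l=\frac{\tau_0\,y}{2\sqrt{\pi\lambda}},
\end{equation}
and it is given in closed form by Eq.\eqref{solt} or Eq.\eqref{RNsol}. Combining Eq.\eqref{mono} with the two limits, we reach the following result. \textit{For every $Q$ and $J$, as $\lambda$ grows from $0$ to $\lambda_c$, the jump $y$ decreases strictly from $y_*$ to $0$ and the latent heat decreases strictly from $+\infty$ to $0$. Along the whole curve,}
\begin{equation}\label{bounds}
0<\lambda\Delta S_R<y_*,\qquad x_c<x_g<x_*,\qquad \tau_c<\tau_0<\tau_*,\qquad L<\frac12\sqrt{\frac{x_*}{\pi\lambda}},
\end{equation}
\textit{and none of these constants can be improved.} In the KN family, $\tau_c$ is smallest for the RN black hole. Every KN transition therefore takes place in the window
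\begin{equation}\label{window}
0.454\approx\frac23\sqrt{2\sqrt3-3}\;<\;T_0\sqrt{\frac\pi\lambda}\;<\;\frac{\tau_*}{2}\approx0.621 .
\end{equation}

\subsection{The order parameter near the critical line}

We take $y$ as the order parameter and write $\sigma_{l,g}=\bar\sigma\mp h$, so that $y=2h$. Eliminating $\tau_0$ from Eqs.\eqref{maxwell}, we get
\begin{align}
0&=\frac{\tau(\sigma_g)-\tau(\sigma_l)}{2h}=\tau'(\bar\sigma)+\frac{h^2}{6}\tau'''(\bar\sigma)+\mathcal O(h^4),\label{N1}\\
0&=\frac3{h^2}\left[\frac{\tau(\sigma_g)+\tau(\sigma_l)}2-\frac1{2h}\int_{\sigma_l}^{\sigma_g}\tau\,d\sigma\right]=\tau''(\bar\sigma)+\mathcal O(h^2).
\end{align}
Both expressions are analytic in $(\bar\sigma,h^2,\rho)$. At the critical point, their Jacobian with respect to $(\bar\sigma,h^2)$ is $-(\tau''')^2/6\neq0$. By the implicit function theorem, $\bar\sigma$, $h^2$ and $\tau_0$ are analytic in $\rho$ near $\rho=0$. Since $\partial_\rho\tau'=\psi''$, Eq.\eqref{N1} gives $h^2=-6\rho\,\psi''_c/\tau'''_c+\mathcal O(\rho^2)$.

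At criticality, $A''''=2m\tau'''$ and $A'=2m\tau$. Eqs.\eqref{Ader}, \eqref{critA} and \eqref{psi} then yield
\begin{equation}
\frac{\tau_c'''}{\tau_c}=\frac{A_c''''}{A_c'}=\frac{x_c^2+9x_c+12}{3x_c},\qquad \frac{\psi_c''}{\tau_c}=\frac1{1+x_c}.
\end{equation}
Furthermore, Eq.\eqref{clap} gives $t\equiv1-T_0/T_c=-\rho\,x_c/(1+x_c)+\mathcal O(\rho^2)$. Putting these together, we find
\begin{equation}\label{amp}
\lambda\Delta S_R=\frac{6\sqrt2}{\sqrt{x_c^2+9x_c+12}}\;t^{1/2}\,\big[1+\mathcal O(t)\big].
\end{equation}
The exponent $\beta=1/2$, known for the RN black hole \cite{HNP,BEM}, thus holds on the whole critical line, and Eq.\eqref{amp} gives its exact amplitude. For the RN black hole, $\Phi^2=q/x$, and the order parameter used in \cite{BEM} becomes
\begin{equation}\label{Psi}
\Psi=\frac{\Phi_l-\Phi_g}{\Phi_c}=\frac{1+x_c}{2x_c}\,y\,\big[1+\mathcal O(t)\big]=2\sqrt{1+\sqrt3}\;t^{1/2}\,\big[1+\mathcal O(t)\big].
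\end{equation}

We can now measure how far the first-order picture is from the exact one.

\section{Comparison with the first-order construction and with AdS black holes}\label{sect5}

\paragraph{}The expansion of $S_R$ in powers of $\lambda$ is the Taylor series of $\ln(1+x)$, whose radius of convergence is one. By Eq.\eqref{bounds}, the large KN black hole at coexistence always has
\begin{equation}
0.464\approx2\sqrt3-3<\lambda S_{BH}<x_*\approx3.922 .
\end{equation}
Taking $\lambda$ small does not help, because the coexisting large black hole grows as $\lambda$ decreases. In fact $\lambda S_{BH}\to x_*$ as $\lambda\to0$, and the series diverges there. The first-order formulas remain valid for black holes with $x\ll1$. For instance, Eq.\eqref{PV} then gives $PV\simeq\pi\lambda r_h^3(1-\Phi^2)/8$ for an RN black hole of radius $r_h$, as found in \cite{BEM} by the Hamiltonian approach. They do not control the transition.

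There is a second difference. The construction of \cite{BEM} holds $P_R=3\lambda(1-\Phi^2)/32$ fixed and gives $r_l=\gamma r_g=|Q|\sqrt{\gamma^2+4\gamma+1}$. Its two phases therefore have different nonextensivity parameters,
\begin{equation}
\frac{\lambda_l}{\lambda_g}=\frac{1-\Phi_g^2}{1-\Phi_l^2}=\frac{4\gamma+1}{\gamma(\gamma+4)}>1 .
\end{equation}
By the argument of Sec.\ref{sect2}, a line of constant $P_R$ is not an isobar of the exact first law. Table \ref{tab} compares the two constructions. We leave out the latent heat, since that of \cite{BEM} is defined through the specific volume and is not the same quantity as Eq.\eqref{L}.

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\hline
 & First order \cite{BEM} & Exact\\
\hline
$T_c|Q|$ & $\sqrt6/18\pi\approx0.0433$ & $2/[\pi(3+2\sqrt3)^{3/2}]\approx0.0387$\\
$d\ln T_0/d\ln P_0$ at $T_c$ & $3/8$ & $(3-\sqrt3)/4\approx0.317$\\
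$\lim_{t\to0}\Psi/t^{1/2}$ & $2\sqrt2\approx2.83$ & $2\sqrt{1+\sqrt3}\approx3.31$\\
$\lim_{\tilde P\to0}\tilde T/\tilde P^{1/2}$ & $\sqrt{3/2}\approx1.225$ & $\tau_*/\tau_c\approx1.368$\\
\hline
\end{tabular}
\caption{\footnotesize\it Phase equilibrium of the RN black hole in Rényi statistics, with $\tilde T=T_0/T_c$ and $\tilde P=P_0/P_c$. The exact critical temperature is that of \cite{PHL}. The other exact entries follow from Sec.\ref{sect4}.}
\label{tab}
\end{table}

\paragraph{}In reduced variables, the coexistence curve of \cite{BEM} is $\tilde T^2=\tilde P(3-\sqrt{\tilde P})/2$. This is precisely the RN--AdS curve \cite{SS,LLT}, so the first-order column of Table \ref{tab} also describes the RN--AdS black hole in GB statistics. The second and fourth rows are unchanged by any rescaling of the temperature and pressure axes, and they differ between the two columns. Hence \textit{no identification $|\Lambda|\propto\lambda$ maps the Rényi coexistence curve onto the AdS one, even if the temperature and the charge are rescaled as well.} The two systems share the shape of their phase diagrams and the exponent $\beta$, but the coincidence of their coexistence curves belongs to the first-order construction only.

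\section{Conclusion}\label{sect6}

\paragraph{}We have solved the phase equilibrium of KN and KS black holes in Rényi statistics to all orders in the nonextensivity parameter. After deriving the critical line, we proved that each subcritical isobar has a single first-order transition. We then rewrote the equal-area law in terms of the squared mass, which made it triangular and gave the coexistence surface in elementary functions of the two horizon areas. With the entropy jump as the parameter, the RN curve follows from a quadratic equation and the Kerr curve from a quartic one.

A convexity property of the mass then gave the global behavior of the transition. The latent heat decreases strictly along every coexistence curve, and the entropy jump, the latent heat and the transition temperature are bounded by their values at the Schwarzschild Hawking--Page point. The exact solution also delimits the proposed bridge between $\lambda$ and $\Lambda$, which holds for the qualitative phase structure but not for the coexistence curve.

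These results are statements within the Rényi model \eqref{SR}, in the canonical ensemble. They do not address stability under exchange of charge or angular momentum, and the solution is parametric rather than an explicit function $T_0(\lambda)$. It would be interesting to know whether the method extends to higher-dimensional rotating black holes, and whether a Euclidean derivation of the Rényi entropy can reproduce the bound on the entropy jump.

\end{document}
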